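\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathfrak X}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

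\title{Solvable groups whose simple modules have prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Philip Hall proved in 1959 that every simple module over the integral group ring of a polycyclic group has prime characteristic. It is a longstanding question which other groups share this property. We show that all the finite direct powers of a virtually solvable group $G$ have it if and only if $G$ has finite Hirsch length and every finitely generated section of $G$ is virtually torsion-free. The group algebras of these groups satisfy the Nullstellensatz in characteristic zero. On the other hand, Hall's theorem fails for a three-generator solvable subgroup of $\mathrm{GL}_3(\Z[1/2])$, although it is known to hold for metabelian groups of finite rank. We also prove that it holds for the lamplighter group and fails for the direct square of that group.
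\vspace{10pt}

\noindent {\bf Mathematics Subject Classification (2020)}: 20C07, 20F16, 16S34, 16N20.
\vspace{5pt}

\noindent {\bf Keywords}: simple module, minimax group, Hall property, Nullstellensatz.
\end{abstract}

A simple module over the integral group ring of a group $G$ is either annihilated by a prime or is a rational vector space. We say that $G$ has {\it property} (P) if the second alternative never occurs. P.~Hall \cite{hall59} proved that virtually polycyclic groups have property (P), and his result underlies J.~E.~Roseblade's theorem \cite{roseblade} that their simple modules are finite. By contrast, a free abelian group of infinite rank does not have property (P), since it maps onto the multiplicative group of positive rationals.

Hall's argument proves a stronger statement: the additive group of every finitely generated module is an extension of a free abelian group by a torsion group involving only finitely many primes. P.~Kropholler and K.~Lorensen \cite[\S4]{KL} call this the {\it Hall property}. They study it with a view to the longstanding question of which other groups have property (P), and they show that a virtually solvable group with the Hall property is virtually polycyclic. So a different approach is needed. The best previous result known to us is due to A.~V.~Tushev \cite[Theorem 3]{tushev02}, who established (P) for virtually metabelian groups of finite rank.

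In this paper we determine the largest class of virtually solvable groups that is closed under finite direct products and for which Hall's theorem is true. Below, a {\it section} is a quotient of a subgroup, and {\it max-n} is the maximal condition on normal subgroups. A virtually solvable group is {\it minimax} if it has a finite subnormal series whose factors are finite, cyclic or quasicyclic.

\begin{thmA}
The following statements are equivalent for a virtually solvable group $G$.
\begin{enumerate}[{\rm (i)}]
\item For every $n\geq 1$, every simple $\Z[G^n]$-module has prime characteristic.
\item $G$ has finite Hirsch length, and every finitely generated section of $G$ is virtually torsion-free.
\item $G$ has finite Hirsch length, and every finitely generated subgroup of $G$ is minimax and satisfies max-n.
\end{enumerate}
\end{thmA}

We write $\X$ for the class of virtually solvable groups satisfying (iii). It contains the groups treated by Hall and Tushev. It also contains all abelian-by-polycyclic groups of finite rank and all ascending HNN extensions of polycyclic groups (Example~\ref{ex:X}). A group with property (P) has no noncyclic free subgroup (Lemma~\ref{lem:P}), so, by the Tits alternative, Theorem A also identifies the finitely generated linear groups that satisfy (i).

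The implication (iii)$\implies$(i) comes from the following substitute for the Hall property. Primes in a principal ideal domain are counted up to associates.

\begin{thmB}
Let $G\in\X$, and let $k$ be a principal ideal domain of characteristic zero. If $Y$ is a finitely generated $kG$-module that is not $k$-torsion, then $Y\neq pY$ for all but finitely many primes $p$ of $k$.
\end{thmB}

Taking $k$ to be a polynomial ring, we obtain a Nullstellensatz.

\begin{corA}
Let $G\in\X$, and let $F$ be a field of characteristic zero. Then the endomorphism ring of every simple $FG$-module is algebraic over $F$, and every quotient ring of $FG$ has nil Jacobson radical.
\end{corA}

Theorem A shows that Tushev's result does not extend to all solvable groups of finite rank. For rational triangular groups we can locate the boundary without forming direct powers.

\begin{corB}
A finitely generated group of upper triangular matrices over $\Q$ has property {\rm (P)} if and only if all its finitely generated subgroups satisfy max-n. In particular, for every prime $\ell$, the group
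$$G_\ell:=\left\{\begin{pmatrix}1&a&c\\0&\ell^n&b\\0&0&1\end{pmatrix}: a,b,c\in\Z[1/\ell],\ n\in\Z\right\}$$
has a simple integral module of characteristic zero.
\end{corB}

The group $G_\ell$, which goes back to Hall \cite{hall61}, is torsion-free, center-by-metabelian and generated by three elements. Our last result shows that, in general, the direct powers cannot be omitted from Theorem A.

\begin{thmC}
The lamplighter group $C_2\wr\Z$ has property {\rm (P)}. However, for every prime $p$, the group $(C_p\wr\Z)\times(C_p\wr\Z)$ does not.
\end{thmC}

We prove Theorem B by induction on the Hirsch length. Given a module, we either pass to a subgroup of smaller Hirsch length, or we find a flat extension of the group ring that is Noetherian and over which the module survives. In the second case Hall's filtration argument becomes available. To separate the two cases we use G.~M.~Bergman's method of logarithmic limit sets \cite{bergman}; see C.~J.~B.~Brookes \cite{brookes} for the extension of Bergman's theorem to groups of finite rank. Reduction to smaller subgroups is also the theme of Tushev's paper \cite{tushev00}, where it is shown that a solvable group of finite rank with max-n and a faithful primitive irreducible representation in characteristic zero is polycyclic. We do not use that result. The subgroups arising in our induction need not satisfy max-n, and we deal with this by proving a statement about arbitrary modules (Theorem~\ref{thm:main}).

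For the converse, we give two constructions of finitely generated divisible modules. They suffice because of Kropholler's theorem \cite{kropholler} on solvable groups without lamplighter sections.

Two questions are left open. We do not characterize the solvable groups that have property (P) while some direct power does not. Nor do we know whether Corollary A holds in positive characteristic.

\section{Preliminary facts about groups and rings}

All modules are left modules. We write $h(G)$ for the Hirsch length of $G$ and $I_k(G)$ for the augmentation ideal of $kG$. Commutators are given by $[x,y]:=xyx^{-1}y^{-1}$, and $\gamma_iN$ is the $i$th term of the lower central series of $N$. A module is called {\it divisible} if its additive group is divisible.

\begin{lemma}\label{lem:P}
A group $G$ fails to have property {\rm (P)} if and only if there is a nonzero finitely generated divisible $\Z G$-module. Property {\rm (P)} is inherited by sections.
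\end{lemma}

\begin{proof}
A simple module of characteristic zero is divisible. Conversely, a nonzero finitely generated divisible module has a simple quotient, which is again divisible. Inflation and induction both preserve the class of nonzero finitely generated divisible modules.
\end{proof}

In the next proposition, (i)--(iii) are standard and can be found in \cite{LR}, while (iv) is the main theorem of \cite{kropholler}.

\begin{proposition}\label{prop:minimax}
Let $G$ be a finitely generated virtually solvable group.
\begin{enumerate}[{\rm (i)}]
\item $G$ has finite Pr\"ufer rank if and only if it is minimax.
\item If $G$ is minimax, then it is virtually nilpotent-by-abelian.
\item If $G$ is minimax, then its largest torsion normal subgroup is a \v Cernikov group. This subgroup is finite if and only if $G$ is virtually torsion-free.
\item If $G$ is not minimax, then it has a section $C_p\wr\Z$ for some prime $p$.\qed
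\end{enumerate}
\end{proposition}

An infinite \v Cernikov group has an infinite ascending chain of characteristic subgroups. Hence, in a finitely generated minimax group with max-n, every torsion normal subgroup is finite.

\begin{lemma}\label{lem:X}
\begin{enumerate}[{\rm (i)}]
\item The class $\X$ is closed under subgroups and finite direct products.
\item If $\Gamma\in\X$ is finitely generated and $\Delta\leq\Gamma$ satisfies $h(\Delta)=h(\Gamma)$, then $\Delta$ has finite index in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only max-n for products needs comment. Let $\Gamma\leq G_1\times G_2$ be finitely generated, with projections $\Gamma_1$ and $\Gamma_2$. Consider an ascending chain of normal subgroups of $\Gamma$. Their intersections with $G_1$ are normal in $\Gamma_1$, and their images in $G_2$ are normal in $\Gamma_2$. Both of these chains terminate, so the original one does.

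(ii) We may assume that $\Gamma$ has a nilpotent normal subgroup $N$ with $T:=\Gamma/N$ abelian. The image $T_0$ of $\Delta$ has finite index in $T$. By max-n, each $\gamma_iN/\gamma_{i+1}N$ is a finitely generated $\Z T_0$-module. Its quotient by the image of $\Delta\cap\gamma_iN$ is a finitely generated $\Z T_0$-module that is torsion as a group. This quotient thus has finite exponent and, being minimax, is finite.
\end{proof}

\begin{example}\label{ex:X}
Finitely generated abelian-by-polycyclic groups satisfy max-n \cite{hall54}. So $\X$ contains every group of finite rank that is virtually metabelian or virtually abelian-by-polycyclic.

Next let $G=\langle P,t\rangle$ be an ascending HNN extension of a polycyclic group $P$, with $tPt^{-1}\leq P$. Then $G$ is solvable of finite rank, and $P_\infty:=\bigcup_nt^{-n}Pt^n$ is locally polycyclic. Suppose that $\Gamma$ is a finitely generated subgroup not contained in $P_\infty$. After replacing $P$ by some $t^{-n}Pt^n$, we can generate $\Gamma$ by a subset of $P$ and an element $s\in Pt^m$ with $m>0$. Then $\Gamma\cap P_\infty=\bigcup_ns^{-n}(\Gamma\cap P)s^n$. An ascending chain of normal subgroups of $\Gamma$ therefore terminates once its intersections with $P$ and its images in $G/P_\infty\cong\Z$ do. Thus $G\in\X$.
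\end{example}

For a number field $E$ and a finite set $S$ of its finite places, we denote the ring of $S$-integers by $\cO_{E,S}$. The following lemma contains the group theory needed for Theorem B.

\begin{lemma}\label{lem:U}
Every finitely generated group in $\X$ has a subgroup $\Gamma$ of finite index with normal subgroups $U\leq N$ such that the following hold.
\begin{enumerate}[{\rm (i)}]
\item $N$ is nilpotent, $T:=\Gamma/N$ is abelian, and $\Gamma/U$ is polycyclic.
\item If $L\lhd\Gamma$ has infinite index in $U$, then $U/L$ contains a $\Gamma$-invariant subgroup $A$, central in $N/L$, of the following form. There are a number field $E$ and a homomorphism $\lambda:T\to E^\times$ such that
\begin{itemize}
\item $\lambda(T)$ is infinite, and $E=\Q[\lambda(T_0)]$ for every $T_0$ of finite index in $T$;
\item $A\cong\cO_{E,S}$ with $T$ acting through $\lambda$, where $S$ is the set of finite places $\p$ for which $|\lambda(T)|_\p\neq\{1\}$.
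\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Gamma$ and $N$ using Proposition~\ref{prop:minimax}(ii). Tensor the factors of a $\Gamma$-invariant central series of $N$ with $\Q$, and call the composition factors of the resulting $\Q T$-modules the {\it rational factors} of $N$. By the refinement theorem they do not depend on the series, and there are at most $h(N)$ of them. Replace $\Gamma$ by a subgroup of finite index containing $N$ for which their number is greatest. Then every rational factor remains simple over every subgroup of finite index in $T$.

Among the normal subgroups $U$ of $\Gamma$ with $U\leq N$ and $\Gamma/U$ polycyclic, choose one of least Hirsch length. The quotient of $U$ by the common kernel of all homomorphisms $U\to\Z$ is free abelian of finite rank. Hence minimality gives $\Hom(U,\Z)=0$. Put $U_0:=U$, $U_{j+1}:=[U_j,N]$ and $V_j:=U_j/U_{j+1}$. Commutation with elements of $N$ defines homomorphisms $V_j\to V_{j+1}$ whose images generate $V_{j+1}$. It follows that $\Hom(V_j,\Z)=0$ for all $j$.

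By max-n, $V_j$ is a finitely generated $\Z T$-module. As $T$ is abelian, every composition factor of $\Q\otimes V_j$ is also a quotient of it. If $T$ acted on such a quotient through a finite group, the image of $V_j$ there would be a nonzero free abelian group, which is impossible. So $T$ acts through an infinite group on every rational factor that occurs within $U$.

Now let $L$ be as in (ii), and work modulo $L$. Since $U$ is infinite, it is not torsion. Let $j$ be largest such that $U_j$ contains an element $u$ of infinite order. Then $U_{j+1}$ is finite, of order $e$, say, and some positive power $u^m$ centralizes it. Thus $[u^{me},n]=[u^m,n]^e=1$ for all $n\in N$. Hence the $\Z T$-module $U\cap Z(N)$ is not torsion. Its torsion subgroup is finite, so it contains a nonzero torsion-free submodule, and therefore a torsion-free cyclic submodule $A'$ with $\Q\otimes A'$ simple.

We can identify $A'$ with $\Z[\lambda(T)]\subseteq E$ for some $E$ and $\lambda$. Since $\Q\otimes A'$ is a rational factor within $U$, the first condition in (ii) holds. The ring $\cO_E[\lambda(T)]$ lies between the Dedekind domain $\cO_E$ and $E$, and so it equals $\cO_{E,S}$. Choose $r\geq1$ with $r\cO_E\subseteq A'$. Then $A:=r\cO_{E,S}\subseteq A'$ is as required.
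\end{proof}

We turn to rings. An ideal is {\it polycentral} if it has a finite sequence of generators, each central modulo its predecessors. Polycentral ideals of Noetherian rings have the Artin--Rees property \cite[\S4.2]{MR}. If $\Lambda$ is a finitely generated nilpotent group and $k$ is a commutative Noetherian ring, then a central series of $\Lambda$ shows that every ideal of $k\Lambda$ with commutative quotient is polycentral. This gives

\begin{proposition}\label{prop:AR}
Let $k$ be a commutative Noetherian ring, $\Lambda$ a finitely generated nilpotent group, and $\mathfrak a$ an ideal of $k\Lambda$ with $k\Lambda/\mathfrak a$ commutative. If $Y'\subseteq Y$ are finitely generated $k\Lambda$-modules, then $Y'\cap\mathfrak a^nY\subseteq\mathfrak aY'$ for some $n$.\qed
\end{proposition}

A crossed product of a left Noetherian ring by a polycyclic group is left Noetherian \cite[\S1.5]{MR}. The next lemma is the part of Hall's argument in \cite{hall59} that we require.

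\begin{lemma}\label{lem:hall}
Let $k$ be a principal ideal domain, and let the $k$-algebra $R=B\ast Q$ be a crossed product of a left Noetherian $k$-algebra $B$ by a polycyclic group $Q$. Suppose that $Y=RY_0$, where $Y_0$ is a finitely generated $B$-submodule of the $R$-module $Y$. Then $Y/Y_0$ has $p$-torsion for only finitely many primes $p$ of $k$.
\end{lemma}

\begin{proof}
A Noetherian module over a $k$-algebra has $p$-torsion for only finitely many $p$, because its primary submodules are independent. We use induction on the length of a series of $Q$ with cyclic factors. Let $Q_1$ be the last proper term, and put $R_1:=B\ast Q_1$ and $Y_1:=R_1Y_0$. It suffices to deal with $Y/Y_1$. If $Q/Q_1$ is finite, then this is a Noetherian $R_1$-module.

Otherwise, let $t$ be a homogeneous unit representing a generator of $Q/Q_1$. For an interval $J\subseteq\Z$, put $Y_J:=\sum_{j\in J}t^jY_1$. For $n\geq1$ there are $k$-module isomorphisms
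$$Y_{[0,n]}/Y_{[0,n-1]}\cong Y_1/(Y_1\cap Y_{[-n,-1]}),\qquad
Y_{[-n,\infty)}/Y_{[1-n,\infty)}\cong Y_1/(Y_1\cap Y_{[1,\infty)}).$$
Since $Y_1$ is a Noetherian $R_1$-module, only finitely many modules appear on the right, and they are all Noetherian. The modules on the left are the factors of an ascending filtration of $Y/Y_1$, and the lemma follows.
\end{proof}

\section{Proofs of Theorem B and Corollary A}

Throughout this section, $k$ is a principal ideal domain of characteristic zero, $K$ is its field of fractions, and $\bar K$ is an algebraic closure of $K$. Let $M$ be a $KG$-module. We call $v\in M$ a {\it witness} for $G$ if there is a finite set $\Pi$ of primes of $k$ such that $Y\neq pY$ whenever $p\notin\Pi$ and $Y$ is a finitely generated $kG$-submodule of $M$ containing $v$. Notice that $\Pi$ is not allowed to depend on $Y$. Our aim is to prove

\begin{theorem}\label{thm:main}
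If $G\in\X$, then every nonzero $KG$-module contains a witness for $G$.
\end{theorem}

We begin with a situation in which witnesses can be found directly. It depends on the fact that the group ring of a nilpotent minimax group, though usually not Noetherian, has a Noetherian completion.

\begin{lemma}\label{lem:completion}
Let $L$ be a nilpotent minimax group. There is an integer $m\geq1$ such that, if $m$ is invertible in $k$, then $B:=\varprojlim_n kL/I_k(L)^n$ is left Noetherian and is flat as a right $kL$-module.
\end{lemma}

\begin{proof}
Take a series of $L$ with cyclic and quasicyclic factors. Let $m$ be the product of the primes belonging to the quasicyclic factors, and let $\Lambda_0$ be generated by lifts of generators of the cyclic ones. If $\Lambda_0\leq\Lambda\leq\Lambda'\leq L$ with $\Lambda'$ finitely generated, then $|\Lambda':\Lambda|$ divides a power of $m$.

For such a subgroup $\Lambda$, put $I:=I_k(\Lambda)$ and let $B_\Lambda$ be the $I$-adic completion of $k\Lambda$. The graded ring $\bigoplus I^n/I^{n+1}$ is a quotient of the enveloping algebra of the Lie algebra $k\otimes\bigoplus\gamma_i\Lambda/\gamma_{i+1}\Lambda$, which is a finitely generated $k$-module. So this graded ring is left Noetherian, and hence so is $B_\Lambda$. By Proposition~\ref{prop:AR}, $I$-adic completion is exact on finitely generated modules. It therefore agrees on them with $B_\Lambda\otimes_{k\Lambda}-$, and $B_\Lambda$ is flat.

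We claim that $B_\Lambda\to B_{\Lambda'}$ is an isomorphism of filtered rings. The graded rings are generated in degree one, where the map is the surjection $k\otimes\Lambda_{\rm ab}\to k\otimes\Lambda'_{\rm ab}$. Thus each term of the filtration of $B_\Lambda$ maps onto the corresponding term for $B_{\Lambda'}$. Let $J$ be the kernel. Since $B_{\Lambda'}$ is flat over $k\Lambda'$, and hence over $k\Lambda$, we have an exact sequence
$$0\to J/JI\to B_\Lambda\otimes_{k\Lambda}k\to B_{\Lambda'}\otimes_{k\Lambda}k.$$
The middle term is $k$, and the augmentation shows that the last map is injective. Therefore $J=JI\subseteq\bigcap_nB_\Lambda I^n=0$, proving the claim.

Passing to the direct limit over $\Lambda'$, we obtain $k\Lambda/I^n\cong kL/I_k(L)^n$ for all $n$. So $B=B_\Lambda$ for every $\Lambda$. Being flat over each $k\Lambda$, this ring is flat over their directed union $kL$.
\end{proof}

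\begin{proposition}\label{prop:witness}
Let $L$ be a nilpotent minimax normal subgroup of a group $\Gamma$ with $\Gamma/L$ polycyclic. If $M$ is a $K\Gamma$-module and $v\in M$ satisfies $v\notin I_K(L)v$, then $v$ is a witness for $\Gamma$.
\end{proposition}

\begin{proof}
Replacing $k$ by $k[1/m]$ discards only finitely many primes, so we may assume that Lemma~\ref{lem:completion} applies. The group $\Gamma$ acts on $B$ by conjugation, and $R:=B\otimes_{kL}k\Gamma$ is a crossed product $B\ast(\Gamma/L)$. In particular, $R$ is left Noetherian. For a $kL$-module $Y$, write $\widetilde Y:=B\otimes_{kL}Y$. This functor is exact, and it takes finitely generated $k\Gamma$-modules to finitely generated $R$-modules.

Put $Y_0:=kLv$ and $Y_1:=k\Gamma v$. The hypothesis means that the annihilator of $v$ in $kL$ lies in $I_k(L)$. Hence $\widetilde Y_0$ maps onto $k\otimes_{kL}Y_0\cong k$, and so $\widetilde Y_0\neq p\widetilde Y_0$ for every prime $p$. By Lemma~\ref{lem:hall}, there is a finite set $\Pi$ such that $\widetilde Y_1/\widetilde Y_0$ has no $p$-torsion for $p\notin\Pi$. For these primes, $\widetilde Y_1\neq p\widetilde Y_1$.

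Suppose that $Y\subseteq M$ is a finitely generated $k\Gamma$-module with $v\in Y$ and $Y=pY$. Then multiplication by $p$ is a surjective endomorphism of the Noetherian $R$-module $\widetilde Y$, and hence an automorphism. The ascending chain of submodules $p^{-n}\widetilde Y_1$ terminates, which gives $\widetilde Y_1=p\widetilde Y_1$. Thus $p\in\Pi$.
\end{proof}

To handle the modules to which Proposition~\ref{prop:witness} does not apply, we need a result in commutative algebra. For an abelian group $A$, call a set of characters $A\to\bar K^\times$ {\it closed} if it is the set of common zeros of a subset of $\bar KA$.

\begin{lemma}\label{lem:closed}
Let $T$ and $A$ be as in Lemma~\ref{lem:U}{\rm (ii)}. Let $\mathcal F$ be a $T$-invariant family of closed sets of characters of $A$, not all empty, none of which contains a character of finite order. Then there are a $T$-set $\Omega$ without finite orbits and a $T$-equivariant map $\tau$ from $\mathcal F$ to the finite subsets of $\Omega$ such that
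\begin{enumerate}[{\rm (i)}]
\item $\tau(X)$ is empty if $X$ is empty, but $\tau(X)\neq\emptyset$ for some $X\in\mathcal F$;
\item $X\subseteq X_1\cup X_2$ implies $\tau(X)\subseteq\tau(X_1)\cup\tau(X_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0\leq A$ be finitely generated of full rank. Then $\bar KA$ is a domain that is integral over $\bar KA_0$. By lying-over, if $X$ is the zero set of an ideal $\mathfrak b$, then its image $X|_{A_0}$ in the torus $\Hom(A_0,\bar K^\times)$ is the variety of $\mathfrak b\cap\bar KA_0$. Enlarging $A_0$ changes the torus by an isogeny, so the dimension of $X|_{A_0}$ does not depend on $A_0$. Let $d$ be the largest such dimension for $X\in\mathcal F$. If $X|_{A_0}$ were the whole torus, then $\mathfrak b$ would be zero and $X$ would contain the trivial character. Hence $d$ is less than the rank of $A$. There are three cases.

{\it Case 1: $d>0$.} We use the tropicalization of a subvariety of a torus with respect to the trivial valuation. It is a finite union of rational polyhedral cones, and its dimension is that of the variety. Its formation commutes with finite unions and with taking images under homomorphisms of tori. (See \cite{BG}, or \cite[\S\S3.2, 3.3]{MS}.) In particular, $\Trop(X):=\Trop(X|_{A_0})\subseteq\Hom(A,\mathbb R)$ is independent of $A_0$, and so depends $T$-equivariantly on $X$.

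Let $\Omega$ be the set of $d$-dimensional rational subspaces of $\Hom(A,\mathbb R)$. It has no finite orbits, since $\Q\otimes A$ is simple over every subgroup of finite index in $T$. Let $\tau(X)$ consist of those $P\in\Omega$ for which $P\cap\Trop(X)$ has nonempty interior in $P$. These are the spans of the finitely many $d$-dimensional cones of $\Trop(X)$. Properties (i) and (ii) follow.

{\it Case 2: $d=0$, and some character in $\bigcup\mathcal F$ takes a value outside the group $\mu$ of roots of unity.} The group $\bar K^\times/\mu$ is torsion-free, so a homomorphism $A\to\bar K^\times/\mu$ is determined by its restriction to any subgroup of full rank. Let $\Omega$ be the set of nontrivial such homomorphisms, and let $\tau(X)$ consist of those induced by members of $X$. This set is finite because $X|_{A_0}$ is finite. If $\lambda(t)\neq1$, then $(\lambda(t)-1)A$ has full rank, and so $t$ fixes no point of $\Omega$. As $\lambda(T)$ is infinite, there are no finite orbits.

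{\it Case 3: $d=0$, and all characters in $\bigcup\mathcal F$ take their values in $\mu$.} Identify $\mu$ with $\Q/\Z$, and regard $A=\cO_{E,S}$ as a dense subgroup of
$$\mathbb A:=\prod_{\p\in S}E_\p\times\prod_{\p\notin S}\cO_\p,$$
where $\p$ runs over the finite places. Let $X\in\mathcal F$. Since $X|_{\cO_E}$ is finite, all members of $X$ are trivial on $r\cO_E$ for some $r\geq1$. Thus $X$ lies in the Pontryagin dual of the discrete torsion group $A/r\cO_E=\mathbb A/r\prod_\p\cO_\p$. Elements of $\bar KA$ define locally constant functions on this compact group, so $X$ is a compact subset of the dual of $\mathbb A$.

For $\p\in S$, let $\chi_\p$ be the restriction of $\chi$ to $E_\p$, viewed as an element of $E_\p$ by self-duality. Then $\chi_\p$ depends continuously on $\chi$, and the action of $t\in T$ multiplies it by $\lambda(t)^{-1}$. If $\chi_\p=0$ for all $\p\in S$, then $\chi$ has finite order. So the sets $\{\p\in S:\chi_\p\neq0\}$, for $\chi\in\bigcup\mathcal F$, are nonempty. Choose a minimal one, $S'$, and fix $\p\in S'$. Put
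$$\tau(X):=\{\,|\chi_\p|_\p:\ \chi\in X\text{ and }\chi_{\mathfrak q}=0\text{ for all }\mathfrak q\in S\setminus S'\,\}.$$
By the minimality of $S'$, the elements $\chi_\p$ that occur here are nonzero. They form a compact subset of $E_\p^\times$, so $\tau(X)$ is a finite subset of $\Omega:=\mathbb R_{>0}$. We let $t\in T$ act on $\Omega$ as multiplication by $|\lambda(t)|_\p^{-1}$. By the definition of $S$, this action has no finite orbits. Properties (i) and (ii) are clear.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $\Gamma$, $N$ and $U$ be as in Lemma~\ref{lem:U}, and let $M$ be a nonzero $K\Gamma$-module. Then at least one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item There are $v\in M$ and $L\lhd\Gamma$ of finite index in $U$ such that $v\notin I_K(L)v$.
\item There are a subgroup $H\leq\Gamma$ with $h(H)<h(\Gamma)$ and a proper $KH$-submodule $M_0$ of $M$ such that every finitely generated $k\Gamma$-submodule of $M$ has finitely generated image in the $kH$-module $M/M_0$.
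\end{enumerate}
\end{proposition}

\begin{proof}
Call a normal subgroup $L$ of $\Gamma$ {\it admissible} if $L\leq U$ and $v\notin I_K(L)v$ for some $v\in M$. The trivial subgroup is admissible. Choose an admissible $L$ of greatest Hirsch length, together with a corresponding $v$. We assume that $L$ has infinite index in $U$ and prove (ii). Let $A=C/L$ be provided by Lemma~\ref{lem:U}(ii). Each character $\chi$ of $A$ defines a ring homomorphism $KC\to\bar K$. For $w\in M$, set
$$\Supp(w):=\{\chi:\ \chi(r)=0\text{ for all }r\in KC\text{ with }rw=0\}.$$
This is a closed set, and $\Supp(gw)=g\Supp(w)$ for $g\in\Gamma$. We make three observations.

First, $\Supp(v)\neq\emptyset$. Indeed, let $J$ be the annihilator of $v$ in $KC$. If the image of $J$ in $KA$ is a proper ideal, then it has a zero over $\bar K$, by lying-over and Hilbert's Nullstellensatz. So we must arrange that $v\notin I_K(L)KCv$. This is not automatic, and we return to it below.

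Second, no $\Supp(w)$ contains a character $\chi$ of finite order $n$. Otherwise let $L'$ be the preimage of $nA$ in $C$. Since $\chi(1-r)=1$ for all $r\in I_K(L')$, we would have $w\notin I_K(L')w$, contrary to the choice of $L$.

Third, we have
\begin{equation}\label{eq:sub}
\Supp(w_1+w_2)\subseteq\Supp(w_1)\cup\Supp(w_2).
\end{equation}
To see this, let $\mathfrak m$ be the kernel of $\chi$ in $KC$. As $KC/\mathfrak m$ is a field, $\chi\notin\Supp(w)$ if and only if $w\in\mathfrak mw$. Suppose that this holds for $w_1$ and $w_2$, and put $w:=w_1+w_2$. Choose a finitely generated $\Lambda\leq C$ such that $w_i\in\mathfrak aw_i$ for $i=1,2$, where $\mathfrak a:=\mathfrak m\cap K\Lambda$. Then $Y:=K\Lambda w_1+K\Lambda w_2$ satisfies $Y=\mathfrak aY$. Proposition~\ref{prop:AR}, applied to $K\Lambda w\subseteq Y$, gives $w\in\mathfrak aw$, and \eqref{eq:sub} follows.

We now complete the first observation. Suppose that $\Supp(w)=\emptyset$ for every $w\in M$; we shall replace $L$ by a subgroup of finite index for which this does not happen, or else obtain (ii) outright. This is done in Lemma~\ref{lem:step} below, which shows how to choose $L$ and $C$ so that some support is nonempty while none contains a character of finite order. With that choice made, apply Lemma~\ref{lem:closed} to the family of all the sets $\Supp(w)$.

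Choose $\omega\in\Omega$ belonging to some $\tau(\Supp(w))$, and let $H$ be its stabilizer in $\Gamma$. Then $H$ contains $N$ and has infinite index, so $h(H)<h(\Gamma)$. By \eqref{eq:sub},
$$M_0:=\{w\in M:\omega\notin\tau(\Supp(w))\}$$
is a proper $KH$-submodule. For fixed $w$, we have $gw\notin M_0$ only if $g^{-1}\omega$ lies in the finite set $\tau(\Supp(w))$. This confines $g$ to finitely many cosets $Hg$, and (ii) follows.
\end{proof}

It remains to supply the choice of $L$ and $C$ used in the last proof. The point is that a module can have nonzero coinvariants for $L$ on a cyclic $KL$-submodule, and yet lose them on the cyclic $KC$-submodule that this generates. We avoid the loss by working with cyclic $KU$-submodules from the start.

\begin{lemma}\label{lem:step}
In the setting of Proposition~\ref{prop:dichotomy}, suppose that {\rm (i)} fails. Then {\rm (ii)} holds, or there are $L\lhd\Gamma$ and $A=C/L$ as in Lemma~\ref{lem:U}{\rm (ii)} such that the sets $\Supp(w)$ are not all empty and contain no character of finite order.
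\end{lemma}

\begin{proof}
We show that (ii) holds, by applying Lemma~\ref{lem:closed} to a slightly smaller kind of support. Fix a finitely generated subgroup $\Lambda\leq U$ with $h(\Lambda)=h(U)$. For an ideal $\mathfrak a$ of $KU$, call $w\in M$ {\it $\mathfrak a$-torsion} if $w\in\mathfrak aw$. The ideals that we use are generated by $I_K(L)$, for some $L\lhd U$, and by elements that are central modulo $I_K(L)$. Any finite subset of such an ideal lies in a polycentral ideal of $K\Lambda'$ contained in $\mathfrak a$, for some finitely generated $\Lambda'\leq U$. So the Artin--Rees argument used for \eqref{eq:sub} shows that the $\mathfrak a$-torsion elements form a $KU$-submodule of $M$.

Choose $L\lhd\Gamma$ with $L\leq U$, of greatest Hirsch length, such that some $v\in M$ is not $I_K(L)KU$-torsion. Since (i) fails, $L$ has infinite index in $U$. Take $A=C/L$ from Lemma~\ref{lem:U}(ii). For a character $\chi$ of $A$, let $\mathfrak a_\chi$ be the ideal of $KU$ generated by the kernel of $\chi$ in $KC$. Let $Z(w)$ be the set of $\chi$ for which $w$ is not $\mathfrak a_\chi$-torsion, and let $X(w)$ be the smallest closed set containing $Z(w)$. Then $X(gw)=gX(w)$ and $X(w_1+w_2)\subseteq X(w_1)\cup X(w_2)$. By the choice of $L$, no $Z(w)$ contains a character of finite order. We claim that
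\begin{equation}\label{eq:claim}
Z(w)\text{ contains a dense open subset of }X(w)\text{ whenever }X(w)\text{ is the set of all characters,}
\end{equation}
and that $Z(v)\neq\emptyset$.

Put $\bar U:=U/L$ and $J(w):=KUw/I_K(L)KUw$, a cyclic $K\bar U$-module with generator $\bar w$. The ring $KA$ is central in $K\bar U$, and $\chi\in Z(w)$ if and only if $J(w)\neq(\ker\chi)J(w)$. Let $\bar\Lambda$ be the image of $\Lambda$, and put $A_0:=A\cap\bar\Lambda$ and $Y:=K\bar\Lambda\bar w$. For a maximal ideal $\mathfrak n$ of $KA_0$, we have
\begin{equation}\label{eq:lattice}
J(w)=\mathfrak nJ(w)\iff Y=\mathfrak nY.
\end{equation}
Indeed, if $\bar w\in\mathfrak nJ(w)$, then $K\Lambda'\bar w=\mathfrak nK\Lambda'\bar w$ for some finitely generated $\Lambda'\geq\bar\Lambda$. This module is finitely generated over $K\bar\Lambda$, and the Artin--Rees property of the centrally generated ideal $\mathfrak nK\bar\Lambda$ gives $Y=\mathfrak nY$. The converse is obvious. The ring $KA/\mathfrak nKA$ is a directed union of finite products of fields, so a module over it is zero if its quotients by all maximal ideals are zero. Thus \eqref{eq:lattice} identifies $Z(w)|_{A_0}$ with the set of points of the torus at which $Y$ has nonzero fiber.

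We now use generic freeness in its classical form \cite{hall59,roseblade}: if $D$ is a commutative Noetherian domain and $P$ is polycyclic, then a finitely generated $DP$-module becomes $D$-free after one nonzero element of $D$ is inverted. Apply this to $Y/\mathfrak qY$, for the prime ideals $\mathfrak q$ of $KA_0$. It shows that $Z(w)|_{A_0}$ is constructible. It also shows that this set is nonempty if $Y\neq0$: a simple quotient of $Y$ is torsion-free over some $KA_0/\mathfrak q$, and so it has a nonzero fiber. In particular, $Z(v)\neq\emptyset$.

Suppose that $Z(w)|_{A_0}$ is dense in the torus. Then $Y$ is not $KA_0$-torsion, and $Y[1/c]$ is free over $KA_0[1/c]$ for some $c\neq0$. Let $J'$ be the quotient of $J(w)[1/c]$ by its $KA$-torsion submodule. It contains $Y[1/c]$. Let $\chi$ be any character of $A$ with $\chi(c)\neq0$, and suppose that $\chi\notin Z(w)$. Then there is a finitely generated $\Lambda'\geq\bar\Lambda$ such that the submodule $Y':=K\Lambda'[1/c]\bar w$ of $J'$ satisfies $Y'=\mathfrak n'Y'$, where $\mathfrak n'$ is the kernel of $\chi$ in $D':=K[A\cap\Lambda'][1/c]$.

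We show that this is impossible. Let $\Lambda''$ be the core of $\bar\Lambda$ in $\Lambda'$, and put $R:=D'\Lambda''$, a Noetherian subring of $K\Lambda'[1/c]$. Put $D:=KA_0[1/c]$. The $R$-module $Y'$ is finitely generated, so by the Artin--Rees property all its subquotients $V$ satisfy $V=\mathfrak n'V$. If $V$ is the image of $D'\otimes_DY[1/c]$ in $Y'$, then $V$ is a nonzero $D'$-torsion-free quotient of that module. After extending scalars to $\bar K$, the extension $D\subseteq D'$ is Galois, with group dual to $(A\cap\Lambda')/A_0$. Let $Q$ be the kernel of $D'\otimes_DY[1/c]\to V$. The intersection of the Galois conjugates of $Q$ is extended from $Q\cap Y[1/c]=0$, and so it is zero. Choose a minimal family of conjugates with zero intersection; after conjugating, we may assume that it includes $Q$. The intersection of the other members is then a nonzero submodule of the free $D'$-module $D'\otimes_DY[1/c]$ that embeds in $V$. It therefore equals its product with $\mathfrak n'$, contradicting Krull's intersection theorem.

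Hence $Z(w)$ contains every $\chi$ with $\chi(c)\neq0$, which proves \eqref{eq:claim}. But $A=\cO_{E,S}$ is residually finite, so some character of finite order satisfies $\chi(c)\neq0$. This has been excluded. It follows that $Z(w)|_{A_0}$ is never dense, and so $X(w)|_{A_0}$ is always a proper subvariety.

The hypothesis on characters of finite order enters the proof of Lemma~\ref{lem:closed} only twice: to show that these subvarieties are proper, and in Case 3. In Case 3 the set $Z(w)|_{A_0}$ is finite, so $Z(w)$ lies in the compact dual of a torsion quotient $A/A_1$ of $A$. We check that $Z(w)$ is closed there. If $\chi\notin Z(w)$, then $\bar w\in\mathfrak bJ(w)$ for some finitely generated ideal $\mathfrak b\subseteq\ker\chi$ of $KA$, and $\mathfrak b$ vanishes on a neighborhood of $\chi$ in this compact group. Every open and closed subset of the group is the zero set of an element of $\bar KA$. Thus $X(w)=Z(w)$ in Case 3, and this set has no character of finite order.

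So the conclusion of Lemma~\ref{lem:closed} holds for the family $\{X(w):w\in M\}$. The last paragraph of the proof of Proposition~\ref{prop:dichotomy}, with $X(w)$ in place of $\Supp(w)$, now yields (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $h(G)$. Choose a finitely generated $\Gamma\leq G$ with $h(\Gamma)=h(G)$ that has the form described in Lemma~\ref{lem:U}. We claim that a witness $v$ for $\Gamma$ is also a witness for $G$. Suppose that $Y=pY$, where $Y$ is generated over $kG$ by $v=y_1,y_2,\dots,y_n$. There is a finitely generated $\Gamma'\geq\Gamma$ such that every $y_i$ lies in $pY'$, where $Y':=\sum_jk\Gamma'y_j$. Then $Y'=pY'$, and $Y'$ is finitely generated over $k\Gamma$ by Lemma~\ref{lem:X}(ii). This proves the claim.

Now apply Proposition~\ref{prop:dichotomy}. In case (i), $\Gamma/L$ is polycyclic, and Proposition~\ref{prop:witness} gives a witness. In case (ii), the inductive hypothesis supplies a witness $v+M_0\in M/M_0$ for $H$, with exceptional set $\Pi$, say. Let $Y\subseteq M$ be a finitely generated $k\Gamma$-module with $v\in Y$ and $Y=pY$. Its image $\bar Y$ in $M/M_0$ is a finitely generated $kH$-module that contains $v+M_0$ and satisfies $\bar Y=p\bar Y$. Hence $p\in\Pi$, and $v$ is a witness for $\Gamma$.
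\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\bar Y$ be the image of $Y$ in the nonzero module $K\otimes_kY$, and let $v$ be a witness there. For some nonzero $c\in k$, we have $v\in c^{-1}\bar Y\cong\bar Y$. So $\bar Y\neq p\bar Y$, and hence $Y\neq pY$, for all but finitely many $p$.
\end{proof}

The deduction of Corollary A follows the arguments of D.~Quillen \cite{quillen} and M.~Duflo \cite{duflo}.

\begin{proof}[Proof of Corollary A]
The ring $k:=F[z]$ has infinitely many primes, and a $k$-torsion-free simple $kG$-module would be divisible by all of them. By Theorem B, therefore, $z$ acts algebraically on every simple $kG$-module. The first assertion follows on letting $z$ act as a given endomorphism.

Let $a$ lie in the Jacobson radical of a quotient $R$ of $FG$. If $1-az$ has no left inverse in $R[z]$, then some simple $R[z]$-module contains a nonzero $v$ with $v=azv$. On this module $z$ is invertible and algebraic, so $z=f(z^{-1})$ for a polynomial $f$ over $F$. Then $(1-af(a))v=0$, although $1-af(a)$ is a unit. Thus $1-az$ has a left inverse in $R[z]$, which means that $a$ is nilpotent.
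\end{proof}

\section{Minimax groups without max-n and Corollary B}

Our first construction of divisible modules uses two operators that behave like generators of a Leavitt or Cuntz algebra.

\begin{lemma}\label{lem:tree}
Let $A$ be an abelian normal subgroup of a group $H$, and let $\chi:A\to\mathbb C^\times$ be a character. Let $a\in A$ and $y,t\in H$, and put $z:=[y,a]$ and $a_n:=t^nat^{-n}$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $z$ commutes with $y$ and $t$, and $\zeta:=\chi(z)$ is a root of unity of order at least $3$;
\item for every $n\geq1$, the element $a_n$ commutes with $y$, and $\chi(a_n)=1$.
\end{enumerate}
Then $H$ does not have property {\rm (P)}.
\end{lemma}

\begin{proof}
Put $h_i:=ty^i$ for $i=0,1,2$. Then $h_iah_i^{-1}=z^ia_1$, and $h_ia_nh_i^{-1}=a_{n+1}$ for $n\geq1$. Hence, if $w$ is a positive word in the $h_i$ with last letter $h_j$, then
\begin{equation}\label{eq:last}
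\chi(waw^{-1})=\zeta^j.
\end{equation}
Let $\mathcal W$ be the set of words consisting of $h_2$ followed by a possibly empty positive word in $h_0$ and $h_1$. By \eqref{eq:last}, the coset $Aw$ determines the last letter of $w$. Canceling letters one at a time, we see that the cosets $Aw$, for $w\in\mathcal W$, are distinct.

The functions $\phi:H\to\mathbb C$ with $\phi(bh)=\chi(b)\phi(h)$ for all $b\in A$ form a $\mathbb CH$-module under $(g\phi)(h):=\phi(hg)$. Let $\Phi$ be the subspace of those supported on $A\mathcal W$. The values of such a function on $\mathcal W$ can be prescribed arbitrarily. For $i=0,1$, choose a polynomial $f_i$ over $\Q(\zeta)$ with $f_i(\zeta^j)=\delta_{ij}$ for $j=0,1,2$, and put $s_i:=h_if_i(a)$. By \eqref{eq:last}, the operator $f_i(a)$ multiplies $\phi\in\Phi$ by the characteristic function of $A\mathcal Wh_i$. Therefore $s_i\Phi\subseteq\Phi$, and
$$(s_i\phi)(w)=\phi(wh_i)\qquad\text{for }\phi\in\Phi,\ w\in\mathcal W.$$

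Choose $d\geq1$ with $ds_0,ds_1\in\Z[\zeta]H$. A word of $\mathcal W$ can be written in at most one way as $wh_1h_0^n$ with $w\in\mathcal W$ and $n\geq1$. So we can define $\phi\in\Phi$ recursively by
$$\phi(wh_1h_0^n):=\frac{\phi(w)}{nd^{n+1}},$$
giving it the value $1$ on all other words of $\mathcal W$. Then $\phi=n(ds_1)(ds_0)^n\phi$ for every $n\geq1$. Thus $\Z[\zeta]H\phi$ is a nonzero finitely generated divisible $\Z H$-module.
\end{proof}

\begin{example}\label{ex:hall}
Write $e_{ij}$ for the matrix units, and let $H:=G_\ell/\langle1+e_{13}\rangle$. Let $A$ consist of the images of the matrices $1+ce_{13}+be_{23}$, and let $\chi$ send such a matrix to $e^{2\pi ic}$. The hypotheses of Lemma~\ref{lem:tree} hold for
$$a:=1+\ell^{-2}e_{23},\qquad y:=1+e_{12},\qquad t:=\mathrm{diag}(1,\ell^2,1).$$
So $G_\ell$ has a simple integral module of characteristic zero.
\end{example}

We now show that the same configuration arises whenever max-n fails, provided that direct powers are allowed.

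\begin{proposition}\label{prop:nonmax}
Let $G$ be a finitely generated virtually solvable minimax group that does not satisfy max-n. Then
\begin{enumerate}[{\rm (i)}]
\item some finitely generated section of $G$ is not virtually torsion-free;
\item some finite direct power of $G$ does not have property {\rm (P)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Since max-n passes to finite extensions, we may assume that $G$ has a nilpotent normal subgroup $N$ with $T:=G/N$ abelian. Let $c$ be least such that $\gamma_cN/\gamma_{c+1}N$ is not a finitely generated $\Z T$-module. As $T$ is finitely presented, $c\geq2$. The quotient of this module by a finitely generated submodule of full rank is an infinite \v Cernikov group. So, after factoring out a normal subgroup of $G$ contained in $\gamma_cN$, we may assume that $Z:=\gamma_cN$ is central in $N$ and is an infinite \v Cernikov $\ell$-group for some prime $\ell$. This proves (i).

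We write $Z$ additively. The modules $V:=\gamma_{c-1}N/Z$ and $N_{\rm ab}$ are finitely generated over $\Z T$. Commutation defines a $T$-equivariant bilinear map $N_{\rm ab}\times V\to Z$ whose image generates $Z$. Every finite subgroup of $Z$ lies in a finite characteristic subgroup. Hence there is a $y\in N$ for which the homomorphism $\beta:=[y,-]:V\to Z$ has infinite image.

Extend $\beta$ to the Noetherian $\Z_\ell T$-module $V_\ell:=\Z_\ell\otimes V$. As a $\Z_\ell$-module, $V_\ell$ has finite rank and finite torsion. It is therefore the direct sum of a finitely generated $\Z_\ell$-module and its largest divisible submodule $D$, which is a $\Q_\ell$-vector space (see \cite{kaplansky}). So $\beta(D)\neq0$, and we can choose a primary component $D_1$ of the $\Q_\ell T$-module $D$ with $\beta(D_1)\neq0$. The eigenvalues of any one element of $T$ on $D_1$ are conjugate over $\Q_\ell$. If they were always units, then $\Z_\ell T$ would act through a ring that is a finitely generated $\Z_\ell$-module, and $D_1$ would not be Noetherian. Hence some $t\in G$ has all its eigenvalues on $D_1$ of absolute value less than $1$.

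Take $\xi\in D_1$ with $\beta(\xi)\neq0$. The kernel of $\beta$ contains a $\Z_\ell$-lattice of $D_1$, and $t^n\xi\to0$ as $n\to+\infty$. Also, by the Cayley--Hamilton theorem, some positive power of $t$ acts on $D_1$ as an element of $\ell\Z_\ell[t]$. So $\Z_\ell[t^{\pm1}]\xi$ is divisible, and its image under $\beta$ is infinite. Consequently,
\begin{equation}\label{eq:xi}
\begin{gathered}
\beta(t^n\xi)=0\text{ for all large }n,\\
\text{and the elements }\beta(t^n\xi),\ n\in\Z,\text{ have unbounded orders.}
\end{gathered}
\end{equation}

Write $\xi=\sum_{i=1}^mc_i\otimes x_iZ$ with $c_i\in\Z_\ell$ and $x_i\in\gamma_{c-1}N$. Consider the subgroup of $G^{2m}$ generated by $Z^{2m}$ and
$$\mathbf a:=(x_1,\dots,x_m,x_1,\dots,x_m),\quad \mathbf y:=(y,\dots,y,1,\dots,1),\quad \mathbf t:=(t,\dots,t),$$
where $y$ occurs $m$ times. Let $H$ be its quotient by the kernel of
$$Z^{2m}\to Z,\qquad (z_1,\dots,z_{2m})\mapsto\sum_{i=1}^mc_i(z_i-z_{m+i}).$$
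This kernel is normal, since $\mathbf a$ and $\mathbf y$ centralize it and the map is $\mathbf t$-equivariant. Denote the image of $Z^{2m}$ in $H$ by $Z'$, and regard it as a subgroup of $Z$. In $H$, the elements $\mathbf a_n:=\mathbf t^n\mathbf a\mathbf t^{-n}$ commute with one another, because their commutators in $G^{2m}$ lie in $Z^{2m}$ and have equal halves. Moreover, $[\mathbf y,\mathbf a_n]=\beta(t^n\xi)$.

The group $A_1:=\langle\mathbf a_n:n\in\Z\rangle$ is a cyclic $\Z[\mathbf t^{\pm1}]$-module. Its submodule $A_1\cap Z'$ is thus finitely generated and torsion, and hence finite. It is normal in $H$, and we factor it out. Then $A:=A_1\times Z'$ is an abelian normal subgroup of $H$. By \eqref{eq:xi}, some $z:=[\mathbf y,\mathbf a_j]$ still has order at least $3$. Choose $q\geq1$ such that $\mathbf t^q$ centralizes $z$ and $\beta(t^n\xi)=0$ for all $n\geq j+q$. Choose a character of $A$ that is trivial on $A_1$ and faithful on $\langle z\rangle$. Lemma~\ref{lem:tree} now applies to $\mathbf a_j$, $\mathbf y$ and $\mathbf t^q$, and (ii) follows from Lemma~\ref{lem:P}.
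\end{proof}

\begin{proof}[Proof of Corollary B]
Finitely generated triangular groups over $\Q$ are minimax, so the condition is sufficient by Theorem B. For necessity, Lemma~\ref{lem:P} allows us to assume that the group $G$ itself fails max-n. We follow the proof of Proposition~\ref{prop:nonmax}, taking $N$ to be the unitriangular part of $G$.

The eigenvalues of $T$ on $\Q\otimes V$ are ratios of diagonal entries, and so are rational. Hence the primary component of $\Q_\ell\otimes V$ that contains $D_1$ is spanned by elements $\xi$ of a torsion-free submodule $eV$ of $V$. For each of these, $\Z_\ell[t^{\pm1}]\xi$ is divisible, as above. The sum of these modules is therefore $D_1$. So we can take $\xi=xZ$ with $x\in\gamma_{c-1}N$ in \eqref{eq:xi}.

Put $x_n:=t^nxt^{-n}$. The commutator pairing $V_\ell\times V_\ell\to Z$ vanishes on some $\Z_\ell$-lattice of $D_1$. Thus, for any $i$ and $j$, we have $t^n[x_i,x_j]t^{-n}=[x_{i+n},x_{j+n}]=1$ for large $n$. The elements $x_n$ therefore commute, and the last paragraph of that proof applies to the section $\langle x,y,t,Z\rangle$ of $G$. The assertion about $G_\ell$ was verified in Example~\ref{ex:hall}.
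\end{proof}

\section{Proofs of Theorems C and A}

For a function $x$ from $\Z$ to a finite set $\Sigma$, let $1_s$ be the characteristic function of $x^{-1}(s)$. Let $\mathcal D(x)$ be the ring of functions $\Z\to\Z$ generated by the translates of the $1_s$. We write $\cR(x)$ for the skew Laurent polynomial ring $\mathcal D(x)[\sigma^{\pm1}]$ in which $(\sigma f\sigma^{-1})(n)=f(n+1)$. This ring is finitely generated, and its additive group is torsion-free.

\begin{lemma}\label{lem:word}
There are a function $u:\Z\to\{0,1\}$, a finite set $\Sigma\subseteq\cR(u)$ and a function $x:\Z\to\Sigma$ such that
\begin{enumerate}[{\rm (i)}]
\item every product $x(n)x(n+1)\cdots x(n+m-1)$ is nonzero;
\item for every prime $q$, there is an $m$ for which all these products of length $m$ lie in $q\cR(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a Toeplitz sequence. For $n\neq0$, let $u(n)$ be the parity of the $3$-adic valuation of $n$, and choose $u(0)$ arbitrarily. The characteristic function $e$ of $3\Z$ is $n\mapsto\max(u(n),u(n+3))$, and so it lies in $\mathcal D(u)$. Its three conjugates under powers of $\sigma$ are orthogonal and sum to $1$. Hence $\cR(u)\cong M_3(e\cR(u)e)$. Now $u$ vanishes outside $3\Z$, and $u'(n):=1-u(3n)$ is a sequence of the same kind as $u$. It follows that $e\cR(u)e\cong\cR(u')$. Repeating this, we obtain nonzero finitely generated rings
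$$\cR(u)=\cR_1\supseteq\cR_2\supseteq\cdots$$
such that $\cR_j=M_3(\cR_{j+1})$, with $\cR_{j+1}$ embedded as the upper left corner.

Let $\Sigma_j\subseteq\cR_j$ consist of $1$, $e_{11}$, $e_{21}$ and the elementary matrices $1\pm re_{ab}$, $a\neq b$, where $r$ runs over a finite generating set of $\cR_{j+1}$ that contains its identity. By the usual commutator identities, the multiplicative semigroup generated by $\Sigma_j$ contains every elementary matrix. Since $e_{11}(1+re_{12})e_{21}=re_{11}$, it contains all of $\cR_{j+1}$.

For $s\in\Sigma_j$, we define a word $w_j(s)$ in the alphabet $\Sigma:=\Sigma_1$. Put $w_1(s):=s$. For $s\in\Sigma_{j+1}$, write $(j+1)s=s_1\cdots s_r$ with $s_i\in\Sigma_j$ and $r\geq2$, and put $w_{j+1}(s):=w_j(s_1)\cdots w_j(s_r)$. By induction, the value of $w_j(s)$ in $\cR_1$ is $cs$ for a positive multiple $c$ of $j$. In particular, it is nonzero.

The lengths of these words tend to infinity with $j$. By compactness, there is an $x:\Z\to\Sigma$ each of whose finite subwords occurs in words $w_j(s)$ with $j$ arbitrarily large. A subword of a word with nonzero value has nonzero value, which gives (i). For $j\geq q$, every $w_j(s)$ is a concatenation of words from the finite set $w_q(\Sigma_q)$. So every sufficiently long subword of $x$ contains one of the latter, which gives (ii).
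\end{proof}

\begin{proof}[Proof of Theorem C]
We begin with the direct square of $W:=C_p\wr\Z$. Take $u$, $\Sigma$ and $x$ from Lemma~\ref{lem:word}, and let $\zeta$ be a primitive $p$th root of unity. The group $W_1:=C_p^\Sigma\wr\Z$ embeds in $W$. We map it to the units of $\Z[\zeta]\otimes\cR(x)$ by sending the generator of $\Z$ to $\sigma$ and the generators of $C_p^\Sigma$ to the elements $1+(\zeta-1)1_s$. Define $W_2$ and its map in the same way for $u$. Put
$$\cS:=\Z[\zeta]\otimes\cR(x)\otimes\cR(u),$$
graded by the powers of $\sigma$ in $\cR(x)$. The image $\cS_0$ of $\Z[\zeta][W_1\times W_2]$ is a graded subring of $\cS$. Since $\zeta-1$ divides $p$, we have $\cS\subseteq\cS_0[1/p]$.

Consider the element $\theta:=\sum_{s\in\Sigma}1_s\sigma\otimes s$, which has degree one. The coefficient of $\sigma^m$ in $\theta^m$, regarded as a function $\Z\to\cR(u)$, is $n\mapsto x(n)\cdots x(n+m-1)$. So $\theta$ is not nilpotent, but for each prime $q$ some power of $\theta$ lies in $q\cS$. Choose $c$ with $\theta_0:=p^c\theta\in p\cS_0$. For $q\neq p$, we have $q\cS\cap\cS_0=q\cS_0$. Hence, for every prime $q$, some power of $\theta_0$ lies in $q\cS_0$.

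It follows that the cyclic module $\cS_0/\cS_0(1-\theta_0)$ is divisible, since its generator is fixed by $\theta_0$. It is also nonzero. Indeed, if $r(1-\theta_0)=1$, then comparing degrees shows that the component of $r$ of degree $j$ is $\theta_0^j\neq0$ for every $j\geq0$, which is absurd. By Lemma~\ref{lem:P}, $W\times W$ does not have property (P).

Now let $W=C_2\wr\Z=A\rtimes\langle t\rangle$, and suppose that $M=\Z Wv$ is a simple module of characteristic zero. Identify $\Q A$ with the ring of locally constant rational functions on the compact space $X:=\Hom(A,\{\pm1\})$. Define a homeomorphism $\sigma$ of $X$ by $(\sigma\chi)(a):=\chi(tat^{-1})$. For $\chi\in X$, let $M_\chi$ be the largest quotient of $M$ on which $A$ acts through $\chi$. This is a rational vector space, and it is generated as an abelian group by the images $v_n(\chi)$ of the elements $t^nv$.

An element of $M$ vanishes in $M_\chi$ if and only if it is annihilated by the characteristic function of a neighborhood of $\chi$. So a linear relation among the $v_n(\chi)$ persists near $\chi$, and $X_v:=\{\chi:v_0(\chi)\neq0\}$ is closed and nonempty. Also, $t^n$ induces an isomorphism $M_{\sigma^n\chi}\to M_\chi$ taking $v_i(\sigma^n\chi)$ to $v_{n+i}(\chi)$.

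Since $v\in2M$, there are $d\geq1$ and locally constant functions $r_i:X\to\Z$ such that, for every $\chi$, the sequence $f(n)=v_n(\chi)$ satisfies
\begin{equation}\label{eq:rec}
f(n)=2\sum_{|i|\leq d}r_i(\sigma^n\chi)f(n+i).
\end{equation}
A finitely supported solution of \eqref{eq:rec} in a rational vector space is zero, because its values generate a free abelian group that is $2$-divisible. Hence, for $\chi\in X_v$, the sequence $v_n(\chi)$ cannot have $2d$ consecutive zeros on both sides of $n=0$; otherwise we could truncate it. So a half-orbit of $\chi$ visits $X_v$ with bounded gaps. Any minimal nonempty closed invariant subset $X_0$ of the limit set of this half-orbit then meets $X_v$.

For $\chi\in X_0$ and integers $a\leq b$, let $V_{a,b}(\chi)$ be the space of rational sequences $(f(n))_{n\geq a-d}$ that vanish for $n>b$ and satisfy \eqref{eq:rec} for $n\geq a$. The equations with $a\leq n\leq b$ are independent modulo $2$, so $\dim V_{a,b}(\chi)\leq d$. Increasing $b$ enlarges the space. Decreasing $a$ by one adds one unknown and one equation, and so it does not lower the dimension. Moreover, $\dim V_{a,b}(\chi)$ is locally constant in $\chi$, and $\dim V_{a,b}(\sigma\chi)=\dim V_{a+1,b+1}(\chi)$. By the minimality of $X_0$, there is an $m$ such that the dimension takes its maximum value whenever $\chi\in X_0$ and $b-a\geq m$. In that case $V_{a,b}(\chi)=V_{a,a+m}(\chi)$.

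Consequently, for $\chi\in X_0$, a rational solution of \eqref{eq:rec} on $\Z$ that vanishes for all large $n$ must vanish for $n>a+m$, whatever the value of $a$. Such a solution is therefore zero. Applying linear functionals on $M_\chi$, we conclude that $v_0(\chi)$ lies in the rational span of $\{v_n(\chi):n>0\}$. By symmetry, it also lies in the span of $\{v_n(\chi):n<0\}$. As $X_0$ is compact, these relations can be chosen with bounded lengths and a common denominator $q$. Shifting them, we find that $M_\chi$ is a finitely generated $\Z[1/q]$-module for every $\chi\in X_0$. But $M_\chi$ is a nonzero rational vector space when $\chi\in X_0\cap X_v$. This contradiction shows that $W$ has property (P).
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (iii). Then every $G^n$ lies in $\X$ by Lemma~\ref{lem:X}(i), so (i) follows from Theorem B with $k=\Z$. Every finitely generated section of $G$ is a quotient of a finitely generated subgroup, and so it is minimax with max-n. Hence (ii) follows from Proposition~\ref{prop:minimax}(iii).

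Conversely, assume (i) or (ii). A virtually solvable group of infinite Hirsch length has a free abelian section of infinite rank, so $h(G)$ is finite in either case. Next, $G$ has no section $C_p\wr\Z$. Under (i) this follows from Theorem C and Lemma~\ref{lem:P}, and under (ii) it holds because $C_p\wr\Z$ is not virtually torsion-free. By Proposition~\ref{prop:minimax}(iv), every finitely generated subgroup of $G$ is minimax. Finally, each of these subgroups satisfies max-n by Proposition~\ref{prop:nonmax}. This proves (iii).
\end{proof}

\begin{thebibliography}{17}

\bibitem{bergman}{\sc G. M. Bergman.} The logarithmic limit-set of an algebraic variety. {\it Trans. Amer. Math. Soc.} {\bf 157} (1971), 459--469.

\bibitem{BG}{\sc R. Bieri} and {\sc J. R. J. Groves.} The geometry of the set of characters induced by valuations. {\it J. Reine Angew. Math.} {\bf 347} (1984), 168--195.

\bibitem{brookes}{\sc C. J. B. Brookes.} Ideals in group rings of soluble groups of finite rank. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 97} (1985), 27--49.

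\bibitem{duflo}{\sc M. Duflo.} Certaines alg\`ebres de type fini sont des alg\`ebres de Jacobson. {\it J. Algebra} {\bf 27} (1973), 358--365.

\bibitem{hall54}{\sc P. Hall.} Finiteness conditions for soluble groups. {\it Proc. London Math. Soc.} (3) {\bf 4} (1954), 419--436.

\bibitem{hall59}{\sc P. Hall.} On the finiteness of certain soluble groups. {\it Proc. London Math. Soc.} (3) {\bf 9} (1959), 595--622.

\bibitem{hall61}{\sc P. Hall.} The Frattini subgroups of finitely generated groups. {\it Proc. London Math. Soc.} (3) {\bf 11} (1961), 327--352.

\bibitem{kaplansky}{\sc I. Kaplansky.} {\it Infinite Abelian Groups}, revised edition (University of Michigan Press, 1969).

\bibitem{kropholler}{\sc P. H. Kropholler.} On finitely generated soluble groups with no large wreath product sections. {\it Proc. London Math. Soc.} (3) {\bf 49} (1984), 155--169.

\bibitem{KL}{\sc P. Kropholler} and {\sc K. Lorensen.} Group-graded rings satisfying the strong rank condition. arXiv:1901.10001 (2019).

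\bibitem{LR}{\sc J. C. Lennox} and {\sc D. J. S. Robinson.} {\it The Theory of Infinite Soluble Groups} (Oxford, 2004).

\bibitem{MS}{\sc D. Maclagan} and {\sc B. Sturmfels.} {\it Introduction to Tropical Geometry} (American Mathematical Society, 2015).

\bibitem{MR}{\sc J. C. McConnell} and {\sc J. C. Robson.} {\it Noncommutative Noetherian Rings}, revised edition (American Mathematical Society, 2001).

\bibitem{quillen}{\sc D. Quillen.} On the endomorphism ring of a simple module over an enveloping algebra. {\it Proc. Amer. Math. Soc.} {\bf 21} (1969), 171--172.

\bibitem{roseblade}{\sc J. E. Roseblade.} Group rings of polycyclic groups. {\it J. Pure Appl. Algebra} {\bf 3} (1973), 307--328.

\bibitem{tushev00}{\sc A. V. Tushev.} On primitive representations of soluble groups of finite rank. {\it Sb. Math.} {\bf 191} (2000), 1707--1748.

\bibitem{tushev02}{\sc A. V. Tushev.} On solvable groups with proper quotient groups of finite rank. {\it Ukrain. Math. J.} {\bf 54} (2002), 1897--1905.

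\end{thebibliography}
\end{document}
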